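\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\drho}{\delta\!\rho}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Inhomogeneous Navier-Stokes equations: a short proof]
{A short proof of global well-posedness for the inhomogeneous Navier-Stokes equations with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hao, Shao, Wei and Zhang on the inhomogeneous Navier-Stokes equations with bounded density: global existence in 2-D for initial velocity in $L^2$, uniqueness of Lions' 2-D weak solution in the absence of vacuum, and the 3-D Fujita-Kato theorem. The two dimensions are treated together. In 2-D, an exact Leibniz rule for time differences compares an arbitrary finite-energy weak solution directly with the regular one. No approximating solutions are involved in this comparison, and no energy inequality is assumed. In 3-D, one weighted energy estimate for $u-e^{t\Delta}u_0$ replaces the auxiliary linear system, the Littlewood-Paley decomposition and the continuity argument.
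\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\}$. The density $\rho$, velocity $u$ and pressure $P$ of an inhomogeneous viscous incompressible fluid filling $\R^d$ obey
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+u\cdot\nabla\rho=0,\\
\rho\dot u-\Delta u+\nabla P=0,\qquad \dot u:=u_t+u\cdot\nabla u,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Three properties of this system guide its study:
\begin{itemize}
\item the upper and lower bounds of $\rho_0$ are propagated;
\item smooth solutions satisfy
\begin{equation}\label{energy}
\|\sqrt\rho u(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\dd s=\|\sqrt{\rho_0}u_0\|_{L^2}^2;
\end{equation}
\item the scaling $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$ preserves the equations, so the space $L^\infty\times\dot H^{d/2-1}$ of initial data is critical.
\end{itemize}

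For constant density, well-posedness in this space is classical: it holds for all data if $d=2$, and for small data if $d=3$ by Fujita and Kato \cite{FK}. For variable density, global weak solutions were constructed by Kazhikhov, Simon and Lions; see \cite{Lions}, where their uniqueness is posed as a problem. Paicu, Zhang and Zhang \cite{PZZ} proved well-posedness for densities bounded above and below and subcritical velocities. Critical spaces small enough to give $\nabla u\in L^1(0,T;L^\infty)$ were then reached by Zhang \cite{Z}, Danchin and Wang \cite{DW}, and Danchin \cite{D24}. For weak-strong uniqueness see \cite{CSV,CDSV}.

Hao, Shao, Wei and Zhang \cite{HSWZ} reached $L^\infty\times\dot H^{d/2-1}$ itself, by discovering that $t^{1/2}\nabla u\in L^2(0,T;L^\infty)$ suffices for uniqueness. Their energy computation is formal when one of the solutions is merely weak. \v Skondri\'c \cite{Sk} treated the whole 2-D Leray-Hopf class without vacuum, by combining the relative energy method with approximation by more regular solutions. Later work covers self-similar solutions \cite{HSWZZ}, density patches \cite{SV,Vi} and bounded domains \cite{Wa}. Our aim is a simpler proof of the three theorems of \cite{HSWZ}.

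A \emph{weak solution} on $[0,T]$ is a pair with $0\le\rho\in L^\infty$, $u\in L^2(0,T;H^1_\loc)$, $\nabla u\in L^2(0,T;L^2)$ and $\dive u=0$, such that
\[
\iint\rho(\phi_t+u\cdot\nabla\phi)=-\int\rho_0\phi(0),\qquad
\iint\big(\rho u\cdot(\psi_t+u\cdot\nabla\psi)-\nabla u:\nabla\psi\big)=-\int\rho_0u_0\cdot\psi(0)
\]
for all $\phi,\psi\in C_c^\infty([0,T)\times\R^d)$ with $\dive\psi=0$. We also require $\sqrt\rho u\in L^\infty(0,T;L^2)$ if $d=2$, and $u\in L^2(0,T;L^6)$ if $d=3$. The pair $(\rho,u)$ determines $\nabla P$. Let $\cD$ be the space of divergence-free fields in $C_c^\infty(\R^d)$, and let $V$ be its completion for the norm $(\|\sqrt{\rho_0}\psi\|_{L^2}^2+\|\nabla\psi\|_{L^2}^2)^{1/2}$.

In the next two statements $L^aL^b$ means $L^a(\R^+;L^b(\R^d))$.

\begin{theorem}\label{thm2}
Let $d=2$, let $0\le\rho_0\in L^\infty$ with $\rho_0\not\equiv0$, and let $u_0\in L^2$ be divergence free. There is a global weak solution such that $0\le\rho\le\|\rho_0\|_{L^\infty}$, $\sqrt\rho u\in C([0,\infty);L^2)$ with initial value $\sqrt{\rho_0}u_0$, and
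\begin{itemize}
\item $\sqrt\rho u,\ t^{1/2}\nabla u,\ t\sqrt\rho\dot u\in L^\infty L^2$;
\item $\nabla u,\ t^{1/2}\sqrt\rho\dot u,\ t\nabla\dot u\in L^2L^2$;
\item $t^{1/2}\nabla u\in L^2L^\infty$.
\end{itemize}
If $\inf\rho_0>0$, every weak solution with the same data equals this one. In particular, Lions' weak solution is then unique.
\end{theorem}

\begin{theorem}\label{thm3}
Let $d=3$ and $0\le\rho_0\in L^\infty$ with $\rho_0\not\equiv0$. There is $\varepsilon_0>0$, depending only on $\|\rho_0\|_{L^\infty}$, with the following property. If $\dive u_0=0$ and $\|u_0\|_{\dot H^{1/2}}<\varepsilon_0$, there is exactly one global weak solution such that $0\le\rho\le\|\rho_0\|_{L^\infty}$, $\sqrt\rho u\in C([0,\infty);L^3)$ with initial value $\sqrt{\rho_0}u_0$, and
\begin{itemize}
\item $\sqrt\rho u\in L^\infty L^3$, $\nabla u\in L^4L^2$ and $t^{1/2}\nabla u\in L^2L^\infty$;
\item $t^{1/4}\nabla u,\ t^{3/4}\sqrt\rho\dot u,\ t^{3/4}\sqrt\rho u_t\in L^\infty L^2$;
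\item $t^{-1/4}\nabla u,\ t^{1/4}(\nabla^2u,\sqrt\rho\dot u,\sqrt\rho u_t,\sqrt{\rho_0}u_t),\ t^{3/4}(\nabla\dot u,\nabla u_t)\in L^2L^2$;
\item $u(t)-e^{t\Delta}u_0\in V$ for $t>0$.
\end{itemize}
\end{theorem}

Both uniqueness claims follow from one criterion. For two solutions $(\rho,u)$ and $(\bar\rho,\bar u)$, put
\[
\drho=\rho-\bar\rho,\qquad w=u-\bar u,\qquad \dot{\bar u}=\bar u_t+\bar u\cdot\nabla\bar u,\qquad
F=-\drho\,\dot{\bar u}-\rho w\cdot\nabla\bar u.
\]
The energy inequality for the difference is
\begin{equation}\label{E}
\frac12\|\sqrt\rho w(t)\|_{L^2}^2+\int_0^t\|\nabla w\|_{L^2}^2\dd s\le\int_0^t\langle F,w\rangle\dd s\qquad\text{for a.e. }t\in(0,T).
\end{equation}
The pairing is defined by continuity in \eqref{Fpoint} below.

\begin{theorem}\label{thmU}
Two weak solutions on $[0,T]$ with the same data coincide, provided that
\begin{itemize}
\item $\sqrt\rho w\in L^\infty(0,T;L^2)$, $\nabla w\in L^2(0,T;L^2)$ and $t^{1/2}\nabla\bar u\in L^2(0,T;L^\infty)$;
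\item for $d=2$: $\inf\rho_0>0$, $t\dot{\bar u}\in L^\infty(0,T;L^2)$ and $t\nabla\dot{\bar u}\in L^2(0,T;L^2)$;
\item for $d=3$: $\nabla\bar u\in L^4(0,T;L^2)$, $t^{3/4}\nabla\dot{\bar u}\in L^2(0,T;L^2)$, and \eqref{E} holds.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:class}
These are Theorems 1.1--1.3 of \cite{HSWZ}, with one tacit assumption made explicit in 3-D. That paper does not fix a class of weak solutions, and it takes \eqref{E}, with equality, for granted. A reader who does the same may delete the hypothesis \eqref{E} and the last item of Theorem \ref{thm3}, and skip Lemma \ref{lem:energy}.

In 2-D we prove \eqref{E}, so nothing is added. In 3-D, Theorem \ref{thmU} without \eqref{E} would contain the uniqueness of the zero solution of the classical Navier-Stokes equations in $L^\infty L^2\cap L^2\dot H^1$ with no energy inequality, which neither paper addresses. The last item of Theorem \ref{thm3} is a condition at spatial infinity, and it serves only to prove \eqref{E}. It follows from the other properties if $\inf\rho_0>0$ or $\rho_0\in L^{3/2}$. We do not know whether it does for every $\rho_0$.
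\end{remark}

\begin{remark}
The simplifications are the following.
\begin{enumerate}
\item The passage to arbitrary 2-D weak solutions rests on the algebraic identity \eqref{leibniz}. This replaces the approximation and stability argument of \cite{Sk}.
\item Lemmas 3.1--3.3 of \cite{HSWZ} solve a linear system for each dyadic block of $u_0$, estimate three double series, and close by a continuity argument. Here one differential inequality does this work (Lemma \ref{lem:base}).
\item The higher order estimates are proved once for both dimensions. The existence proof does not need the logarithmic pointwise bound of \cite[Lemma 2.2]{HSWZ}.
\item Young's inequality gives $\|\nabla\bar u\|_{L^\infty}\le\frac1{2t}+g(t)$ with $g\in L^1$. The flow of $\bar u$ thus loses a factor $t^{-1/2}$, whereas $\drho$ vanishes like $t^{3/4}$ in a negative norm. Theorem \ref{thmU} then follows from a single H\"older estimate in both dimensions.
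\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients are borrowed. The duality estimate for $\drho$ with a loss at $t=0$, and the Hardy-type average that absorbs the loss, are the key ideas of \cite{HSWZ}. Negative norms of $\drho$ were used earlier in \cite{DW,CSV}. Playing a power loss against a rate of vanishing is the principle of Nagumo's criterion for ODEs, and it appears for small data in \cite{HSWZZ}. The identities in Lemma \ref{lem:high} follow Hoff's method \cite{Hoff} as adapted in \cite{LSZ,HSWZp,HSWZ}, and \eqref{lip2} is a form of an inequality from \cite{HSWZp}. For constant density, subtracting the heat flow is a familiar device (see \cite{SS}), and the energy equality in $L^4L^4$ is due to J.-L. Lions \cite{JLL}. No lemma of these papers is used without proof.
\end{remark}

Besides textbook estimates for Sobolev functions and for the heat and Stokes operators, we quote three classical results. Here $H^\infty=\bigcap_kH^k$.
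\begin{itemize}
\item[(S)] \emph{Smooth solutions} \cite{D04}. Suppose that $\inf\rho_0>0$, $\rho_0-c\in H^\infty$ for a constant $c$, and $u_0\in H^\infty$ is divergence free. Then \eqref{INS} has a maximal solution with $\rho-c,u,\nabla P\in C^\infty([0,T_*);H^\infty)$. If $T_*<\infty$, then $\nabla u\notin L^1(0,T_*;L^\infty)$.
\item[(T)] \emph{Transport} \cite[Section II]{DL}. Suppose that $u\in L^1(0,T;W^{1,1}_\loc)$, $\dive u=0$ and $u/(1+|x|)\in L^1(0,T;L^1+L^\infty)$. For $\rho_0\in L^\infty$, the transport equation has a unique bounded solution. It lies between $\inf\rho_0$ and $\sup\rho_0$, and belongs to $C([0,T];L^1_\loc)$. If divergence-free fields $u^n$ tend to $u$ in $L^1(0,T;L^1_\loc)$, and $\rho_0^n\to\rho_0$ boundedly in $L^1_\loc$, then the corresponding smooth solutions converge to it in $C([0,T];L^1_\loc)$.
\item[(W)] \emph{Wente's inequality} (see \cite{CLMS}). On $\R^2$, let $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$. For $f,g\in H^\infty$ and $P\in L^6$, one has $|\int P\{f,g\}|\le C\|\nabla P\|_{L^2}\|\nabla f\|_{L^2}\|\nabla g\|_{L^2}$.
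\end{itemize}
The growth condition in (T) holds whenever $u\in L^2(0,T;H^1_\loc)$ and $\nabla u\in L^2(0,T;L^2)$. Indeed, a mollification of $u(t)$ is Lipschitz, and it differs from $u(t)$ by an $L^2$ function.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $\R^+=(0,\infty)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$ and $D_t=\partial_t+u\cdot\nabla$. Unmarked integrals are over $\R^d$.
\item $(\nabla\psi)_{ij}=\partial_j\psi^i$ and $A:A'=\sum_{i,j}A_{ij}A'_{ij}$. $\mathbb P$ is the Leray projector.
\item $B_R=\{|x|<R\}$ and $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{1/2}$.
\item For $d=3$, the statement $\nabla f\in L^2$ means, as usual, that $f\in\dot H^1\subset L^6$.
\end{itemize}

\section{A priori estimates in the 2-D and 3-D cases}\label{sec:apriori}

Let $(\rho,u)$ be a solution given by (S), with $\rho_0\le M$. Set
\[
\alpha=\frac1{d-1},\qquad a=\|u_0\|_{\dot H^{d/2-1}},\qquad U=e^{t\Delta}u_0,\qquad
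y=\|\nabla u\|_2^2,\qquad z=\|\sqrt\rho\dot u\|_2^2.
\]
If $d=3$ we assume $a\le\varepsilon_0\le1$, where $\varepsilon_0=\varepsilon_0(M)$ is fixed in the next two proofs. Constants depend only on $M$ and, if $d=2$, on an upper bound for $a$. They do not depend on $\inf\rho_0$.

\begin{lemma}[Critical estimate]\label{lem:base}
We have $\int_0^{T_*}t^{\alpha-1}y\dd t\le Ca^2$. If $d=3$, then also
\begin{equation}\label{heat}
\|\sqrt\rho(u-U)(t)\|_2^2\le Ct^{1/2}\omega(t),\qquad
\omega(t):=\int_0^t\big(s^{-1/2}\|\nabla U\|_2^2+s^{1/2}\|\Delta U\|_2^2\big)\dd s\le Ca^2.
\end{equation}
\end{lemma}

\begin{proof}
For $d=2$ this is \eqref{energy}. Let $d=3$. The bound on $\omega$ follows from Plancherel's theorem. The field $v=u-U$ is divergence free and satisfies
\[
\rho D_tv-\Delta u+\nabla P=-\rho(\Delta U+u\cdot\nabla U).
\]
Multiply by $2v$ and put $e=\|\sqrt\rho v\|_2^2$. We have $2\nabla u:\nabla v\ge|\nabla u|^2-|\nabla U|^2$ and $\|u\|_6\|\nabla U\|_3\le Cat^{-1/2}\sqrt y$. Hence
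\[
e'+y\le\|\nabla U\|_2^2+C\big(\|\Delta U\|_2+at^{-1/2}\sqrt y\big)\sqrt e
\le\frac e{2t}+\|\nabla U\|_2^2+Ct\|\Delta U\|_2^2+Ca^2y.
\]
When $C\varepsilon_0^2\le\frac12$, this gives $(t^{-1/2}e)'+\frac12t^{-1/2}y\le C\omega'$. Since $e=O(t^2)$ as $t\to0$, integration proves both claims.
\end{proof}

\begin{lemma}[Higher order estimates]\label{lem:high}
We have
\begin{equation}\label{high}
\sup_{0<t<T_*}\big(t^\alpha y+t^{\alpha+1}z\big)+\int_0^{T_*}\big(t^{\alpha-1}y+t^\alpha z+t^{\alpha+1}\|\nabla\dot u\|_2^2\big)\dd t\le Ca^2.
\end{equation}
\end{lemma}

\begin{proof}
We take $P=-\Delta^{-1}\dive((\rho-c)\dot u+c\,u\cdot\nabla u)$. Then $P$ and all its derivatives belong to $L^6$, which justifies the integrations by parts below. Let $A=\nabla u$ and $k=\|A\|_d$. The Stokes estimate and Sobolev's inequalities give
\begin{equation}\label{stokes}
\|\nabla^2u\|_2+\|\nabla P\|_2\le C\sqrt z,\qquad \|A\|_4^2\le Ck\sqrt z.
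\end{equation}
Moreover, for $\psi\in H^\infty$,
\begin{equation}\label{press}
\Big|\int P\tr(A\nabla\psi)\Big|\le Ck\sqrt z\,\|\nabla\psi\|_2,\qquad
\Big|\int P\tr A^3\Big|\le Ck^2z.
\end{equation}
For $d=3$ this follows from $\|P\|_6+\|A\|_6\le C\sqrt z$. For $d=2$ it follows from (W), because $\tr A=0$ implies $\tr(A\nabla\psi)=\{u^2,\psi^1\}-\{u^1,\psi^2\}$ and $\tr A^3=0$. Finally, $k^2=y$ if $d=2$, and $k^2\le C\sqrt{yz}$ if $d=3$. In both cases
\begin{equation}\label{kbound}
k\sqrt{yz}\le\varepsilon z+C_\varepsilon y^d\quad(\varepsilon>0),\qquad k^2\le C(t^{\alpha-1}y+t^\alpha z).
\end{equation}
We use the commutation rule $D_t\nabla\psi=\nabla D_t\psi-(\nabla\psi)A$. In particular, $\nabla\dot u=D_tA+A^2$ and $\dive\dot u=\tr A^2$. The momentum equation reads
\begin{equation}\label{mom}
\int\rho\dot u\cdot\psi=-\int(A-P\,\mathrm{Id}):\nabla\psi.
\end{equation}

\emph{First derivative.} Take $\psi=\dot u$ and put $b=\int P\tr A^2$. Then
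\[
\tfrac12y'+z=b-\int A:A^2,\qquad |b|+\int|A|^3\le Ck\sqrt{yz}.
\]
It follows that $y'\le Ck^2y$ and, by \eqref{kbound}, that $y'+z\le C_0y^d$ with $C_0=C_0(M)$. Since $\alpha(d-1)=1$, the function $Y=t^\alpha y$ satisfies
\begin{equation}\label{Y}
Y'+t^\alpha z\le(1+C_0Y^{d-1})\,t^{\alpha-1}y,\qquad Y(0)=0.
\end{equation}
By Lemma \ref{lem:base},
\[
\int_0^{Y(t)}\frac{\dd\xi}{1+C_0\xi^{d-1}}\le Ca^2.
\]
For $d=2$ the left side is a logarithm, so $Y\le C$ for every $a$. For $d=3$ it is an arctangent, so $Y\le1$ if $\varepsilon_0$ is small. Integrating \eqref{Y}, and using $t^\alpha y^d=Y^{d-1}t^{\alpha-1}y$ and \eqref{kbound}, we get
\begin{equation}\label{first}
\sup_{t<T_*}Y+\int_0^{T_*}\big(t^\alpha(z+y^d)+k^2\big)\dd t\le Ca^2.
\end{equation}

\emph{Second derivative.} Differentiate \eqref{mom} in time, using $\frac{\mathrm d}{\mathrm dt}\int f=\int D_tf$ and $D_t\rho=0$. The terms containing $D_t\psi$ cancel, again by \eqref{mom}. With $\psi=\dot u$ there remains
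\[
\tfrac12z'+\|\nabla\dot u\|_2^2=\int\big(A^2:\nabla\dot u+A:(\nabla\dot u\,A)-P\tr(A\nabla\dot u)\big)+\int D_tP\,\tr A^2.
\]
The last integral equals $b'-2\int P\tr(A\nabla\dot u)+2\int P\tr A^3$. So \eqref{stokes}, \eqref{press} and Young's inequality give
\[
(z-2b)'+\|\nabla\dot u\|_2^2\le Ck^2z.
\]
By \eqref{kbound}, the function $\Phi=z-2b+\Lambda y^d$ is comparable to $z+y^d$ for a large constant $\Lambda$. As $(y^d)'\le Ck^2y^d$, we obtain
\[
(t^{\alpha+1}\Phi)'+t^{\alpha+1}\|\nabla\dot u\|_2^2\le Ck^2\,t^{\alpha+1}\Phi+2t^\alpha\Phi.
\]
Gr\"onwall's lemma and \eqref{first} complete the proof.
\end{proof}

If $d=2$ and $f_B$ is the mean of $f$ on a disc $B$ of radius $R$, the triangle inequality and Poincar\'e's inequality give
\begin{equation}\label{poinc}
|f_B|\,\|\sqrt\rho\|_{L^2(B)}\le\|\sqrt\rho f\|_2+CR\|\nabla f\|_2.
\end{equation}

\begin{lemma}[Lipschitz estimate]\label{lem:lip}
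We have $\int_0^{T_*}t\|\nabla u\|_\infty^2\dd t\le Ca^2$. Consequently $T_*=\infty$.
\end{lemma}

\begin{proof}
By \eqref{high} and (S), it suffices to bound $t\|\nabla u\|_\infty^2$ by a multiple of the integrand in \eqref{high}. For $d=3$ this follows from
\[
\|\nabla u\|_\infty^2\le C\|\nabla^2u\|_2\|\nabla^2u\|_6\le C\sqrt z\,\|\rho\dot u\|_6\le C\sqrt z\,\|\nabla\dot u\|_2.
\]
For $d=2$ it follows from the inequality
\begin{equation}\label{lip2}
\|\nabla u\|_\infty\le C\big(\sqrt{y/t}+\sqrt z+\sqrt t\,\|\nabla\dot u\|_2\big),
\end{equation}
which we now prove. Fix $t$ and write $f=\dot u(t)$. Since $\Delta u=\mathbb P(\rho f)$ at time $t$,
\[
\nabla u(t)=e^{t\Delta}\nabla u(t)-\int_0^t\nabla e^{s\Delta}\mathbb P(\rho(t)f)\dd s.
\]
The kernel of $\nabla e^{s\Delta}\mathbb P$ is bounded by $C(\sqrt s+|x|)^{-3}$, see \cite[Chapter 11]{LR}. Its integral over $s\in(0,t)$ is at most $C\min(|x|^{-1},t|x|^{-3})$. Let $B=B_{\sqrt t}$. Using the Cauchy-Schwarz inequality outside $B$, we find
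\[
|\nabla u(t,0)|\le C\Big(\sqrt{y/t}+\sqrt z+\int_B\frac{|f-f_B|}{|x|}\dd x+|f_B|\int_B\frac\rho{|x|}\dd x\Big).
\]
The third term is at most $Ct^{1/4}\|f-f_B\|_{L^4(B)}\le C\sqrt t\,\|\nabla f\|_2$. Splitting the last integral at $|x|=\|\sqrt\rho\|_{L^2(B)}$ bounds it by $C\|\sqrt\rho\|_{L^2(B)}$, so \eqref{poinc} controls the fourth term. The origin can be any point, and \eqref{lip2} follows.
\end{proof}

The remaining bounds concern $d=3$ only. For any weak solution with $\rho u\in L^\infty L^3$, the density equation gives
\begin{equation}\label{move1}
\Big|\int(\rho(t)-\rho_0)\varphi\Big|\le t\,\|\rho u\|_{L^\infty L^3}\|\nabla\varphi\|_{3/2}
\end{equation}
for compactly supported $\varphi\in W^{1,3/2}$. Take $\varphi=|\chi_Rf|^2$ with $f\in\dot H^1$, and let $R\to\infty$. This yields
\begin{equation}\label{move2}
\|\sqrt{\rho(t)}f\|_2^2\le\|\sqrt{\rho_0}f\|_2^2+Ct\|\rho u\|_{L^\infty L^3}\|\nabla f\|_2^2,
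\end{equation}
and the same inequality with $\rho(t)$ and $\rho_0$ exchanged.

\begin{corollary}\label{cor3}
Let $d=3$. Then $\|\sqrt\rho(u-U)(t)\|_3^4\le C\omega(t)$, and all the norms in the first three items of Theorem \ref{thm3} are bounded by $C$.
\end{corollary}

\begin{proof}
For $v=u-U$ we have $\|\sqrt\rho v\|_3^4\le C\|\sqrt\rho v\|_2^2\|\nabla v\|_2^2$ and $\|\nabla v\|_2^2\le Ct^{-1/2}$. So \eqref{heat} gives the first claim, and with it $\|\sqrt\rho u\|_3\le C$. Next, $y^2\le Ct^{-1/2}y$ is integrable. Since $\|u\|_\infty+\|\nabla u\|_3\le C(yz)^{1/4}\le Ct^{-1/2}$, we also have
\[
\|u\cdot\nabla u\|_2^2\le Cy/t,\qquad\|\nabla(u\cdot\nabla u)\|_2^2\le Cz/t.
\]
Thus $u_t=\dot u-u\cdot\nabla u$ inherits the bounds on $\dot u$ in \eqref{high}. The bound on $t^{1/4}\sqrt{\rho_0}u_t$ then follows from \eqref{move2}. The other bounds are contained in \eqref{high}, \eqref{stokes} and Lemma \ref{lem:lip}.
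\end{proof}

\section{Proof of global existence}

\begin{proof}[Proof of the existence parts of Theorems \ref{thm2} and \ref{thm3}]
Let $M_0=\|\rho_0\|_\infty$ and $M=2M_0$. Let $\eta_n\ge0$ be a mollifier supported in $B_{1/n}$, and put
\[
\rho_0^n=\frac{M_0}n+\eta_n*\big(\rho_0\mathbf 1_{B_n}+M_0\mathbf 1_{\R^d\setminus B_n}\big),\qquad
\widehat{u_0^n}=\mathbf 1_{\{1/n\le|\xi|\le n\}}\widehat{u_0}.
\]
By Section \ref{sec:apriori}, the corresponding smooth solutions $(\rho^n,u^n)$ are global and satisfy the estimates of that section uniformly in $n$. If $d=3$, then $\omega^n\le\omega$, where $\omega$ is defined from $u_0$.

\emph{Compactness.} Fix $T$. We claim that for large $R$ and $n$, and for $t\le T$,
\begin{equation}\label{local}
\|f\|_{L^2(B_R)}\le C_R\big(\|\sqrt{\rho^n(t)}f\|_2+\|\nabla f\|_2\big)\quad(d=2),\qquad
\|f\|_{L^2(B_R)}\le C_R\|\nabla f\|_2\quad(d=3).
\end{equation}
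For $d=3$ this is Sobolev's inequality. For $d=2$, the density equation and \eqref{energy} give
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|\sqrt{\rho^n}\chi_R\|_2\Big|\le\|\sqrt{\rho^n}u^n\|_2\|\nabla\chi_R\|_\infty\le\frac CR.
\]
As $\rho_0\not\equiv0$, the mass of $\rho^n(t)$ in $B_R$ is bounded below for large $R$ and $n$. Now \eqref{poinc} gives \eqref{local}.

Apply \eqref{local} to $u^n$ and $\dot u^n$. For every $\tau>0$, the sequence $u^n$ is bounded in $L^2(0,T;H^1(B_R))$ and in $L^\infty(\tau,T;H^2(B_R))$, and $u^n_t=\dot u^n-u^n\cdot\nabla u^n$ is bounded in $L^2((\tau,T)\times B_R)$. By Ascoli's theorem, a subsequence converges to some $u$ locally uniformly in $\R^+\times\R^d$, and hence in $L^1((0,T)\times B_R)$. By (T), $\rho^n\to\rho$ in $C([0,T];L^1_\loc)$, with $0\le\rho\le M_0$.

For every $t>0$, the products $\rho^nu^n$ and $\rho^nu^n\otimes u^n$ converge in $L^1(B_R)$. They are bounded there uniformly in $t$, because $\sqrt{\rho^n}u^n$ is bounded in $L^\infty L^d$. Hence $(\rho,u)$ is a weak solution. Also $u_t^n\rightharpoonup u_t$ and $\dot u^n\rightharpoonup\dot u$ in $L^2_\loc(\R^+\times\R^d)$, while the densities converge boundedly and locally in measure. So all the estimates pass to the limit by weak lower semicontinuity.

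\emph{Continuity in time.} Passing to the limit, we see that $f=\sqrt\rho u$ solves $f_t+u\cdot\nabla f=\sqrt\rho\dot u$ for $t>0$. The right side belongs to $L^1_\loc(\R^+;L^d)$, and $\nabla u\in L^1_\loc(\R^+;L^\infty)$. Duhamel's formula along the measure-preserving flow of $u$ gives $f\in C(\R^+;L^d)$.

As $t\to0$ we have $\sqrt{\rho(t)}u_0\to\sqrt{\rho_0}u_0$ in $L^d$. It remains to show that $\sqrt\rho(u-u_0)\to0$ in $L^d$. For $d=3$ this follows from Corollary \ref{cor3}, since $\omega(t)\to0$ and $U(t)\to u_0$ in $L^3$. For $d=2$, the weak formulation gives $\int\rho u(t)\cdot\psi\to\int\rho_0u_0\cdot\psi$ for $\psi\in\cD$, and by density for $\psi=u_0$. Moreover $\|\sqrt\rho u(t)\|_2\le\|\sqrt{\rho_0}u_0\|_2$ by \eqref{energy}. Therefore
\[
\|\sqrt\rho(u-u_0)\|_2^2\le\int\rho_0|u_0|^2-2\int\rho u\cdot u_0+\int\rho|u_0|^2\longrightarrow0.
\]

\emph{The condition at infinity for $d=3$.} Since $\rho_0^n\ge\eta_n*\rho_0$ and $\|f(\cdot+x)-f\|_2\le|x|\|\nabla f\|_2$, we have
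\[
\|\sqrt{\rho_0}f\|_2^2\le2\|\sqrt{\rho_0^n}f\|_2^2+C\|\nabla f\|_2^2.
\]
Fix $t>0$. The fields $u^n(t)-e^{t\Delta}u_0^n$ are divergence free and belong to $H^1$, so they lie in $V$. By the last inequality, \eqref{move2}, \eqref{heat} and \eqref{high}, they are bounded in the Hilbert space $V$. Their limit $u(t)-e^{t\Delta}u_0$ is therefore in $V$.
\end{proof}

\section{Proof of the uniqueness}

\subsection{Preliminary lemmas}
We assume the hypotheses of Theorem \ref{thmU}, except \eqref{E}. Constants may now depend on $T$ and on the two solutions. The dimension enters through the exponents
\[
(p,q,m,r,\beta)=(4,4,4,4,1)\quad(d=2),\qquad (p,q,m,r,\beta)=(3,6,\infty,2,\tfrac34)\quad(d=3).
\]
They satisfy $\frac1p+\frac1q=\frac1m+\frac1r=\frac12$. For $t\le T$ and an interval $I\subset(0,T)$, put
\[
D(t)=\|\sqrt\rho w\|_{L^\infty(0,t;L^2)}+\|\nabla w\|_{L^2(0,t;L^2)},\qquad
\|\psi\|_{\cX(I)}=\|\nabla\psi\|_{L^2(I;L^2)}+\|\psi\|_{L^r(I;L^q)}.
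\]
If $d=2$, then $\rho,\bar\rho\ge\inf\rho_0>0$ by (T). Ladyzhenskaya's inequality for $d=2$, and Sobolev's for $d=3$, give
\begin{equation}\label{emb}
\|\rho w\|_{L^4(0,t;L^p)}+\|w\|_{\cX(0,t)}\le CD(t),\qquad
\bar u\in L^4(0,T;L^q),\qquad t^\beta\dot{\bar u}\in\cX(0,T).
\end{equation}

\begin{lemma}\label{lem:rho}
Let $N(t)=\int_0^t(t/s)^{1/2}\|\rho w(s)\|_p\dd s$. For compactly supported $\varphi\in W^{1,p'}$,
\begin{equation}\label{dual}
\Big|\int\drho(t)\varphi\Big|\le CN(t)\|\nabla\varphi\|_{p'}.
\end{equation}
Moreover, $N(t)\le Ct^{3/4}D(t)$ and $\|s^{-\beta}N\|_{L^m(0,t)}\le CD(t)$.
\end{lemma}

\begin{proof}
We may assume $\varphi\in C_c^\infty$. Young's inequality gives
\[
\|\nabla\bar u(s)\|_\infty\le\frac1{2s}+\frac s2\|\nabla\bar u(s)\|_\infty^2,
\]
and the last term is integrable. So for $0<s\le t$, the flow $X_{s,t}$ of $\bar u$ from time $s$ to time $t$ has Lipschitz constant at most $C(t/s)^{1/2}$. It also preserves measure. The function $\phi(s)=\varphi\circ X_{s,t}$ solves $\phi_s+\bar u\cdot\nabla\phi=0$, and
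\[
\|\nabla\phi(s)\|_\ell\le C(t/s)^{1/2}\|\nabla\varphi\|_\ell,\qquad1\le\ell\le\infty.
\]
Test the equation $\partial_t\drho+\dive(\drho\,\bar u+\rho w)=0$ with $\phi$ on $(\tau,t)$, and with the fixed function $\phi(\tau)$ on $(0,\tau)$. This gives
\[
\int\drho(t)\varphi=\int_\tau^t\!\!\int\rho w\cdot\nabla\phi\dd x\dd s+\int_0^\tau\!\!\int(\drho\,\bar u+\rho w)(s)\cdot\nabla\phi(\tau)\dd x\dd s.
\]
Since $\drho\,\bar u\in L^4(0,T;L^q)$ and $\rho w\in L^4(0,T;L^p)$, the last term is $O(\tau^{3/4}\tau^{-1/2})$. Letting $\tau\to0$ proves \eqref{dual}.

Let $f=\|\rho w\|_p$. H\"older's inequality and \eqref{emb} give $N(t)\le Ct^{3/4}D(t)$, which is also the last claim for $d=3$. For $d=2$, write $N(s)/s=\int_0^1\theta^{-1/2}f(\theta s)\dd\theta$. By Minkowski's inequality, its norm in $L^4(0,t)$ is at most $\int_0^1\theta^{-3/4}\dd\theta\,\|f\|_{L^4(0,t)}\le CD(t)$.
\end{proof}

Take $\varphi=\dot{\bar u}\cdot\psi$ in \eqref{dual}. For a.e. $t$ and all $\psi\in C_c^\infty$ we get
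\begin{equation}\label{Fpoint}
|\langle F,\psi\rangle|\le CN\big(\|\nabla\dot{\bar u}\|_2\|\psi\|_q+\|\dot{\bar u}\|_q\|\nabla\psi\|_2\big)+\|\rho w\|_p\|\nabla\bar u\|_2\|\psi\|_q.
\end{equation}
By density, this defines $\langle F,\psi\rangle$ for all $\psi\in L^q$ with $\nabla\psi\in L^2$. For $I\subset(0,t)$, H\"older's inequality in time, Lemma \ref{lem:rho} and \eqref{emb} give the main estimate
\begin{equation}\label{main}
\int_I|\langle F,\psi\rangle|\dd s\le C\kappa(I)D(t)\|\psi\|_{\cX(I)},\qquad
\kappa(I):=\|s^\beta\dot{\bar u}\|_{\cX(I)}+\|\nabla\bar u\|_{L^{2d-2}(I;L^2)}.
\end{equation}

The next lemma shows that the equation for $w$ may be tested with $w$.

\begin{lemma}\label{lem:energy}
If $\rho u\in L^m(0,T;L^p)$ and $w(t)\in V$ for a.e. $t$, then \eqref{E} holds with equality. Both assumptions are satisfied when $d=2$.
\end{lemma}

\begin{proof}
For $d=2$ we have $u\in L^4(0,T;L^4)$, and $V$ consists of all divergence-free fields in $H^1$. This proves the last sentence.

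We first write the two equations in integrated form. The density equation gives
\begin{equation}\label{int1}
\int(\rho(t')-\rho(t))\,\psi_1\cdot\psi_2=\int_t^{t'}\!\!\int\rho u\cdot\nabla(\psi_1\cdot\psi_2)\dd x\dd s
\end{equation}
for $\psi_1,\psi_2\in\cD$. Since $V\subset L^q$, it follows that $\|\sqrt{\rho(t)}\psi\|_2\le C\|\psi\|_V$, and \eqref{int1} extends to $\psi_1,\psi_2\in V$.

For positive times $\bar u_t\in L^1_\loc$ and $\nabla\bar u\in L^2$, so both density equations may be multiplied by $\bar u$. This gives
\[
\partial_t(\rho\bar u)+\sum_j\partial_j(\rho u^j\bar u)=\rho\dot{\bar u}+\rho w\cdot\nabla\bar u,\qquad
\bar\rho\dot{\bar u}=\Delta\bar u-\nabla\bar P.
\]
Combining these with the momentum equation for $u$, we get, for $\psi\in\cD$,
\[
\frac{\mathrm d}{\mathrm dt}\int\rho w\cdot\psi=\langle G,\psi\rangle:=\int\rho(u\cdot\nabla\psi)\cdot w-\int\nabla w:\nabla\psi+\langle F,\psi\rangle.
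\]
By \eqref{main}, and since $\rho|u||w|\in L^2(0,T;L^2)$, the functional $G$ is bounded on $\cX(0,T)$. In particular $\int\rho w\cdot\psi$ has an essential limit at $t=0$. To see that this limit is zero, write $\rho w=(\rho u-\bar\rho\bar u)-\drho\,\bar u$. The contribution of the first term tends to zero because the data agree. By Lemma \ref{lem:rho}, that of the second is at most $Ct^{3/4}\|\bar u(t)\|_{H^1(B_R)}$, where $B_R$ contains the support of $\psi$. The mean of this bound over $(0,\tau)$ is $O(\tau^{1/4})$. Hence, by density,
\begin{equation}\label{int2}
\int\rho w(t)\cdot\psi=\int_0^t\langle G,\psi\rangle\dd s\qquad\text{for a.e. $t$ and all }\psi\in V.
\end{equation}
For negative times set $\rho=\rho_0$, $u=w=0$ and $G=0$. Then \eqref{int1} and \eqref{int2} remain true.

Let the subscript $+$ denote evaluation at time $t+h$, where $h>0$. We have the exact Leibniz rule
\begin{equation}\label{leibniz}
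\rho_+|w_+|^2-\rho|w|^2=(\rho_+w_+-\rho w)\cdot(w_++w)-(\rho_+-\rho)\,w_+\cdot w.
\end{equation}
Put $E=\|\sqrt\rho w\|_2^2$ and
\[
H(s;\psi_1,\psi_2)=\langle G(s),\psi_1+\psi_2\rangle-\int\rho u(s)\cdot\nabla(\psi_1\cdot\psi_2).
\]
By \eqref{int1}--\eqref{leibniz}, $E(t+h)-E(t)=\int_t^{t+h}H(s;w(t+h),w(t))\dd s$ for a.e. $t$. Divide by $h$, integrate over $-h<t<t_1$ with $t_1<T-h$, and write $s=t+\theta h$:
\[
\frac1h\int_{t_1}^{t_1+h}E\dd t=\int_0^1\!\!\int_0^{t_1+\theta h}H\big(s;w(s+h-\theta h),w(s-\theta h)\big)\dd s\dd\theta.
\]
After integration in $s$, the two terms of $H$ are a bounded linear form and a bounded bilinear form on $\cX$. Time translations are continuous in $\cX$, since $r<\infty$. Letting $h\to0$ at a Lebesgue point $t_1$ of $E$, we obtain
\[
E(t_1)=\int_0^{t_1}H(s;w,w)\dd s=2\int_0^{t_1}\big(\langle F,w\rangle-\|\nabla w\|_2^2\big)\dd s.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmU}}
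Inequality \eqref{E} holds by Lemma \ref{lem:energy} if $d=2$, and by hypothesis if $d=3$. Suppose that $w=0$ on $(0,t_0)$, where $t_0\ge0$, and let $I=(t_0,t)$. Then \eqref{E}, \eqref{main} and \eqref{emb} give
\[
D(t)^2\le C\int_I|\langle F,w\rangle|\dd s\le C_1\kappa(I)D(t)^2,
\]
with $C_1$ independent of $I$. The time exponents in $\kappa$ are finite, so $(0,T)$ splits into finitely many intervals with $C_1\kappa(I)<1$. Treating them in order gives $D(T)=0$, and thus $w=0$ by \eqref{emb}. Then $N=0$, and $\drho=0$ by \eqref{dual}. \qed

\subsection{Proof of the uniqueness parts of Theorems \ref{thm2} and \ref{thm3}}
Let $(\bar\rho,\bar u)$ be the solution constructed in Section 3.

Let $d=2$ and $\inf\rho_0>0$, and let $(\rho,u)$ be any weak solution with the same data. Both densities are bounded below by (T). Hence $u$, $\bar u$ and $t\dot{\bar u}$ belong to $L^\infty(0,T;L^2)$, and Theorem \ref{thmU} applies.

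Let $d=3$, and let $(\rho,u)$ have the properties in Theorem \ref{thm3}. As $s\to0$, we have $\rho u(s)\to\rho_0u_0$ in $L^3$. By \eqref{move1} and $\|\nabla u(s)\|_2\le Cs^{-1/4}$, we also have $(\rho(s)-\rho_0)u(s)\to0$ in distributions. Thus $\rho_0u(s)\to\rho_0u_0$ in distributions, and
\begin{equation}\label{init}
\|\sqrt{\rho_0}(u(t)-u_0)\|_2\le\int_0^t\|\sqrt{\rho_0}u_t\|_2\dd s\le Ct^{1/4}.
\end{equation}
The same holds for $\bar u$, so \eqref{move2} gives
\[
\|\sqrt\rho w(t)\|_2^2\le\|\sqrt{\rho_0}w(t)\|_2^2+Ct\|\nabla w(t)\|_2^2\le Ct^{1/2}.
\]
Since $\rho u\in L^\infty L^3$ and $w(t)\in V$, Lemma \ref{lem:energy} gives \eqref{E}. Theorem \ref{thmU} applies again. \qed

\medskip
It remains to check the claim of Remark \ref{rem:class} on the last item of Theorem \ref{thm3}. If $\rho_0\in L^{3/2}$, then $V$ contains every divergence-free field in $\dot H^1$. If $\inf\rho_0>0$, then $u(t)-u_0\in L^2$ by \eqref{init}, whose proof did not use that item. Also $e^{t\Delta}u_0-u_0\in L^2$ by Plancherel's theorem. So $u(t)-e^{t\Delta}u_0$ is a divergence-free field in $H^1$, and it belongs to $V$.

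\begin{thebibliography}{99}

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem{CDSV} T. Crin-Barat, N. De Nitti, S. \v Skondri\'c and A. Violini, \emph{Regularity aspects of Leray-Hopf solutions to the 2D inhomogeneous Navier-Stokes system and applications to weak-strong uniqueness}, arXiv:2412.13828.

\bibitem{CSV} T. Crin-Barat, S. \v Skondri\'c and A. Violini, \emph{Relative energy method for weak-strong uniqueness of the inhomogeneous Navier-Stokes equations}, arXiv:2404.12858.

\bibitem{D04} R. Danchin, \emph{Local and global well-posedness results for flows of inhomogeneous viscous fluids}, Adv. Differential Equations 9 (2004), 353--386.

\bibitem{D24} R. Danchin, \emph{Global well-posedness for 2D inhomogeneous viscous flows with rough data via dynamic interpolation}, preprint, 2024.

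\bibitem{DW} R. Danchin and S. Wang, \emph{Global unique solutions for the inhomogeneous Navier-Stokes equations with only bounded density, in critical regularity spaces}, arXiv:2201.11011.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier-Stokes initial value problem I}, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, \emph{Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density}, arXiv:2406.19907.

\bibitem{HSWZp} T. Hao, F. Shao, D. Wei and Z. Zhang, \emph{On the density patch problem for the 2-D inhomogeneous Navier-Stokes equations}, preprint, 2024.

\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang and Z. Zhang, \emph{Global well-posedness and self-similar solution of the inhomogeneous Navier-Stokes system}, arXiv:2412.00390.

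\bibitem{Hoff} D. Hoff, \emph{Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{JLL} J.-L. Lions, \emph{Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes}, Rend. Sem. Mat. Univ. Padova 30 (1960), 16--23.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{LSZ} B. L\"u, X. Shi and X. Zhong, \emph{Global existence and large time asymptotic behavior of strong solutions to the Cauchy problem of 2D density-dependent Navier-Stokes equations with vacuum}, Nonlinearity 31 (2018), 2617--2632.

\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, \emph{Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density}, Comm. Partial Differential Equations 38 (2013), 1208--1234.

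\bibitem{SS} G. Seregin and V. \v Sver\'ak, \emph{On global weak solutions to the Cauchy problem for the Navier-Stokes equations with large $L_3$-initial data}, Nonlinear Anal. 154 (2017), 269--296.

\bibitem{Sk} S. \v Skondri\'c, \emph{Inhomogeneous 2D Navier-Stokes equations: existence, uniqueness, stability, continuity in time and energy conservation of weak solutions}, arXiv:2504.16638.

\bibitem{SV} S. \v Skondri\'c and A. Violini, \emph{On Lions' density patch problem at a critical level of regularity}, arXiv:2604.16017.

\bibitem{Vi} A. Violini, \emph{$L^2(\R^2)$ well-posedness and logarithmic Lipschitz regularity for the density patch problem}, arXiv:2607.10676.

\bibitem{Wa} H. Wang, \emph{Global existence and uniqueness of Lions' weak solutions for the 2D inhomogeneous Navier-Stokes equations in bounded domains}, arXiv:2610.41637.

\bibitem{Z} P. Zhang, \emph{Global Fujita-Kato solution of 3-D inhomogeneous incompressible Navier-Stokes system}, Adv. Math. 363 (2020), 107007.

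\end{thebibliography}

\end{document}
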